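\documentclass[aps,pra,onecolumn,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\rf}{\mathsf{r}}
\newcommand{\ain}{a^{\rm in}}
\newcommand{\aout}{a^{\rm out}}
\newcommand{\qw}{\rho^{\rm qw}}

\begin{document}

\title{Coherent Quantum Spontaneous Stochasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randomness that survives the classical limit in a continuous force field might be expected to
obey the rules of classical probability. Eyink and Drivas found such {\it quantum spontaneous
stochasticity} (QSS) for a single escape from a rough barrier $V\sim-|x|^{1+\alpha}$, in the
WKB approximation, and argued that it carries neither interference nor entanglement. We
determine the classical limit of the full Schr\"odinger evolution {\it at all times}, for a 1D
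chain of such barriers and for arbitrary initial states concentrating at one barrier top. The
UV cut-off may vanish as any power of $\hbar$. The limit is a {\it quantum walk}: the particle
follows non-unique Newtonian trajectories, but trajectories which recombine add their
amplitudes. The splitting law of Eyink and Drivas is the first step of this walk. We identify
the packet width at which the later steps interfere, and show that their conclusion on coherence
then fails. The two branches of a split packet can be recombined with unit fringe visibility, and
position measurements on two particles can give the Bell-CHSH value $2\sqrt2$ as $\hbar\to0$.
In a periodic chain the limit spreads ballistically according to Konno's law. If instead the
transit times between barriers are rationally independent, we prove that the limit is Anderson
localized for all time, with a macroscopic localization length. We end with the requirements for
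an experimental test.
\end{abstract}

\maketitle

\section{Introduction}

Newton's equations fix the motion of a particle only if the force is smooth enough. In a force
field which is merely H\"older continuous, several trajectories can leave one point with one
velocity, and an arbitrarily weak noise can choose among them at random. This effect, called
spontaneous stochasticity, was identified in turbulent advection \cite{BGK} and is now studied
in many other systems \cite{MM}. Eyink and Drivas \cite{ED} showed that quantum fluctuations can
act as the noise. They placed a Gaussian packet on top of a regularized cusp potential and found
that its WKB position density tends to two equal point masses, which move along two different
classical solutions. Their simulations supported the same picture beyond WKB. They also argued
that this quantum spontaneous stochasticity (QSS) is classical in character. The branches would
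oscillate too rapidly to interfere, no entanglement would survive, and QSS would be a particle
effect opposite in nature to Anderson localization.

The two branches never meet again in the model of \cite{ED}, which leaves open what happens
beyond the outer scale of the cusp. We solve that problem for a chain of rough barriers, where
the branches split and recombine indefinitely. Our main result, Eq.~(\ref{main}), gives the limit
of the exact position density at every time, for general initial states. It is a sum over classical
paths in which paths of equal duration interfere. At early times it reduces to the result of
\cite{ED}, now without the WKB approximation. At later times it gives interference fringes,
Bell violation and Anderson localization, all at $\hbar=0$ and with a bounded, continuous
force. We begin by recalling what is known.

\section{Background}

In the potential $-C|x|^{1+\alpha}/(1+\alpha)$, with $0<\alpha<1$, a classical particle at rest
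at the origin may wait for any time and then leave to either side. The solutions which leave at once are
\be x_\pm(t)=\pm\Big[\gamma\Big(\frac{2C}{1+\alpha}\Big)^{1/2}t\Big]^{1/\gamma},
\qquad \gamma=\frac{1-\alpha}{2}. \ee
The main result of \cite{ED} concerns this potential smoothed at a length $\ell$, and a centered
Gaussian of width $\sigma\propto\ell$. If $\hbar\to0$ first and $\ell\to0$ second, then
\be |\psi_t|^2\longrightarrow\tfrac12\delta_{x_+(t)}+\tfrac12\delta_{x_-(t)}. \label{ED} \ee
Lions and Paul \cite{LP} had shown that the classical limit in a cusp is not fixed by the initial
phase-space point. Athanassoulis and Paul \cite{AP} proved splitting for mixed states which
concentrate logarithmically slowly. These results all concern a single escape. For forces of
bounded variation the classical limit is deterministic for almost all initial data \cite{AFFGP},
so that QSS in such fields requires tuning to an exceptional set.

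Interference of recombining rays is known for {\it discontinuous} media
\cite{Blumel,Miller,JSS}, where the analogue of the force is a delta function. For {\it smooth}
barriers, the stationary scattering matrix near the top energy is a sum over reflected and
transmitted paths \cite{Fujiie}. Higuchi \cite{Higuchi} recognized this sum as a quantum walk
whose coins are the scattering matrices of the barriers, with the Hadamard coin at the top energy.
Paul \cite{Paul} studied the splitting and reconstruction of packets on a smooth separatrix.
A smooth barrier, however, holds the packet for a time of order $\ln(1/\hbar)$, and the limit at
any fixed time is deterministic. Finally, Schanz and Smilansky \cite{SS} showed that interference
of orbits of equal length makes the return probability saturate on a chain-like quantum graph.

The ideas of a coin built from barrier scattering and of classes of equal-length paths are taken
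from these works. What we add is a proof that the walk is the actual classical limit of the
time-dependent Schr\"odinger equation in a nearly rough potential, together with the consequences
of this fact for QSS. We know of no earlier result of this kind for a continuous force.

\section{Models}

As in \cite{ED}, $V$ denotes potential energy per unit mass and $\hbar$ stands for $\hbar/m$:
\be i\hbar\,\partial_t\psi=H\psi,\qquad H=-\tfrac12\hbar^2\partial_x^2+V(x). \ee
Below, $K$ and $c$ are positive constants independent of $\hbar$, $\ell$, the energy and the
position in the chain. The symbol $\asymp$ denotes two-sided bounds with such constants.

An isolated barrier has the Hamiltonian $H_{\rm b}=-\frac12\hbar^2\partial_x^2-\frac12W$, with
$W(x)=\ell^{1+\alpha}w(x/\ell)$. We take $w$ even and $C^1$, with $w(0)=0$ and $w'$ Lipschitz.
We assume that $w''\asymp(1+|y|)^{\alpha-1}$, that $w''$ is continuous at $0$, and that
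$w\sim2C|y|^{1+\alpha}/(1+\alpha)$ at infinity. Up to an additive constant, this class contains
both the Kummer and the spliced potential of \cite{ED}. We also allow $\ell=0$, meaning the
exact cusp. In all cases $W$ is convex, and for $x>0$
\be W\asymp xW'\asymp x^2W''\asymp x^2(\ell+x)^{\alpha-1},\qquad
x/\sqrt{W(x)}\asymp(\ell+x)^\gamma. \label{W} \ee
The barrier has a {\it quantum length} $\xi$ and a quantum energy $E_q$, defined by
\be \xi^2W(\xi)=\hbar^2,\qquad E_q=W(\xi),\qquad\text{so that}\quad
\xi\asymp\max\{\hbar^{2/(3+\alpha)},\ \hbar^{1/2}\ell^{(1-\alpha)/4}\}. \label{xi} \ee

The chain has barrier tops at fixed points $x_j$, $j\in\mathbb Z$, with $x_0=0$ and
$3L\le x_{j+1}-x_j\le K$. The outer scale $L>0$ is arbitrary. We suppose that
\be V(x)=h_j-\tfrac12W(x-x_j)\quad\text{for }|x-x_j|\le L,\qquad h_0=0, \ee
and that $V\le-c$ elsewhere. At distance more than $L/2$ from the tops, $V$ is $C^1$ and
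$V,V',V''$ are bounded by $K$. The interval $(x_j,x_{j+1})$ is called well $j$.

By a {\it classical limit} we mean a sequence along which $\hbar$, $\ell$ and $\sup_j|h_j|$ tend
to zero and $V$ converges uniformly to a potential $V_0$. The normalized initial states $\psi_0$
are arbitrary, except that their position and momentum distributions both converge weakly to
$\delta_0$. We require one of the following two conditions:
\begin{itemize}
\item[(i)] $\ell^\gamma\ln(1/\hbar)\to0$;
\item[(ii)] $\hbar/\ell^2\to0$, all $h_j=0$, and the energy distributions of $\psi_0$, for $H$ and
for $H_{\rm b}$, give vanishing weight to $|E|\le2\ell^2$.
\end{itemize}
Their purpose is to prevent the particle from lingering on the smooth cap of a barrier.
Condition (i) holds for $\ell=0$ and for $\ell=\hbar^\beta$ with any $\beta>0$. Condition (ii)
will cover the WKB regime.

The limiting force is H\"older continuous. At zero energy a classical particle crosses well $j$ in
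the finite time
\[ T_j=\int_{x_j}^{x_{j+1}}\frac{dx}{\sqrt{-2V_0(x)}},\qquad 0<T_{\min}\le T_j\le T_{\max}<\infty . \]
A {\it flight} $b=(j,\pm)$ is the zero-energy solution $X_b(s)$, $0\le s\le T_b$, which leaves
$x_j$ at once in the direction $\pm$ and ends at the next top. Any succession of flights solves
Newton's equation with initial data $(0,0)$. The correspondence which we shall establish is
summarized here:
\begin{center}
\begin{tabular}{ll}
\hline\hline
Quantum walk & Classical limit in the rough chain\\
\hline
Site & Barrier top $x_j$\\
Internal state & Direction of motion\\
Shift & Newtonian flight across a well\\
Coin & Scattering matrix of one barrier\\
\hline
\end{tabular}
\end{center}

\section{Semi-Classical Analysis}

\subsection{Scattering}

We use an exact form of the Liouville-Green approximation \cite{Olver}. Where $p(x)\neq0$,
associate to a function $u$ the right- and left-moving amplitudes
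\[ a_\pm=\tfrac12\big[p^{1/2}u\mp i\hbar\big(p^{-1/2}u'-(p^{-1/2})'u\big)\big],\qquad
u=p^{-1/2}(a_++a_-). \]
By differentiation, the equation $\hbar^2u''+p^2u=0$ is equivalent to
\be a_\pm'=\pm\frac{ip}{\hbar}a_\pm\pm\frac{i\hbar}{2}\,q\,(a_++a_-),\qquad
q=p^{-1/2}(p^{-1/2})''. \label{amp} \ee
If $p$ is real and a second function $\phi$ has amplitudes $c_\pm$, then
\be \bar c_+a_+-\bar c_-a_-=\frac{\hbar}{2i}(\bar\phi u'-\bar\phi'u). \label{wronsk} \ee
In particular, the flux $|a_+|^2-|a_-|^2=\hbar\,{\rm Im}\,\bar uu'$ of a solution is constant.

For the isolated barrier at real energy $E$ we have $p^2=Q\equiv2E+W$ and
$q=\frac5{16}Q'^2Q^{-5/2}-\frac14Q''Q^{-3/2}$. Let $x_E$ be the positive zero of $Q$ if $E<0$, and
let $x_E=0$ otherwise. For $x>x_E$, Eq.~(\ref{W}) gives
\[ Q''\le KQ'/x,\qquad Q(x)\ge\tfrac12(x-x_E)W'(x/2)\ge c\,(x-x_E)\,Q'(x). \]
The first bound gives $\int_x^\infty Q''Q^{-3/2}\le K/(x\sqrt{Q(x)})$. An integration by parts gives
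$\int_x^\infty Q'^2Q^{-5/2}=\frac23Q'Q^{-3/2}(x)+\frac23\int_x^\infty Q''Q^{-3/2}$. Hence
\be \hbar\int_x^\infty|q|\le\frac{K\hbar}{(x-x_E)\sqrt{Q(x)}}. \label{tail} \ee
Set $\Phi_E(x)=\hbar^{-1}\int_0^{|x|}\sqrt{\max(Q,0)}$. By (\ref{amp}), (\ref{tail}) and Gronwall's
inequality, every solution has limits
\[ \aout_\pm=\lim_{x\to\pm\infty}e^{-i\Phi_E}a_\pm,\qquad \ain_\pm=\lim_{x\to\mp\infty}e^{i\Phi_E}a_\pm . \]
They are approached with a relative error bounded by a multiple of (\ref{tail}), wherever that
quantity is bounded. A solution whose two amplitudes vanish at one end is zero. Flux conservation
gives $|\aout|=|\ain|$, so that $\aout=S(E)\ain$ for a unitary matrix $S$. Parity implies
\be S=\begin{pmatrix}\tr&\rf\\ \rf&\tr\end{pmatrix}
=e^{i\varsigma}\begin{pmatrix}\cos\vartheta&-i\sin\vartheta\\ -i\sin\vartheta&\cos\vartheta\end{pmatrix},
\qquad\tr\ne0 . \label{coin} \ee
We call $\vartheta(E)$, defined modulo $\pi$, the {\it mixing angle}.

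Let $\phi_\pm(E,x)$ be the solutions with $\aout=(1,0)$ and $\aout=(0,1)$. The initial state
enters our result only through its {\it emission amplitudes}
\be g_\pm(E)=(2\pi\hbar)^{-1/2}\int\overline{\phi_\pm(E,x)}\,\psi_0(x)\,dx . \ee
If $(H_{\rm b}-E)u=f$ on $[-\delta,\delta]$ with $\delta>x_E$, and if $\phi$ solves the homogeneous
equation, then (\ref{wronsk}) gives Green's identity
\be \frac i\hbar\int_{-\delta}^\delta\bar\phi f\,dx=\big[\bar c_+a_+-\bar c_-a_-\big]_{-\delta}^{\delta}.
\label{green} \ee

We shall use the classical eigenfunction expansion \cite{Titchmarsh} in the following form:
$|g(E)|^2dE$ {\it is the spectral measure of $H_{\rm b}$ in the state $\psi_0$}. To check the
normalization, take $\psi_0$ compactly supported. The resolvent is built from the two outgoing
Liouville-Green solutions. These are continuous up to the real axis, and are independent there
because $|\aout|=|\ain|$. Thus $u=(H_{\rm b}-E-i0)^{-1}\psi_0$ has $\ain=0$, and (\ref{green}) gives
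$\aout=i(2\pi/\hbar)^{1/2}g$. The flux then gives
${\rm Im}\langle\psi_0,u\rangle=\frac\hbar2|\aout|^2=\pi|g|^2$, and Stone's formula applies.
The map $\psi_0\mapsto g$ therefore extends to an isometry on $L^2$.

\subsection{Dwell Time}

Roughness enters through the fact that the barrier does not delay the particle. Define
$\Lambda_E\geq 0$ by $W(\Lambda_E)=2|E|$, and let $\Lambda=\max(\xi,\Lambda_E)$. We claim that
{\it for every real $E$, every $\delta>0$ and every solution $\phi$ with $|\aout|=1$,}
\be \int_{-\delta}^\delta|\phi|^2dx\le
K\big[(\ell+\Lambda+\delta)^\gamma+\ell^\gamma\ln(2+\delta/\Lambda)\big]. \label{dwell} \ee

To prove this, we treat $x\geq0$; the other side is identical. Define $d>0$ by
$d^2Q(x_E+d)=\hbar^2$, and put $x_*=x_E+d$. Convexity gives $Q(x_*)\ge W(d)$, so $d\le\xi$.
At $x_*$ the right side of (\ref{tail}) equals $K$. The amplitudes are therefore bounded beyond
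$x_*$, where $|\phi|^2\le KQ^{-1/2}$. At $x_*$ itself, $p=\hbar/d$ and $|p'/p|\le K/d$, so that
\be |\phi|^2+d^2|\phi'|^2\le Kd/\hbar. \label{layer} \ee
Since $0\le Q\le\hbar^2/d^2$ on $[x_E,x_*]$, the differential equation extends (\ref{layer}) to that
whole interval.

If $E<0$, there is also a forbidden region $|x|<x_E$. There $|\phi|^2$ is convex, and hence at
most $Kd/\hbar$. An integration by parts and (\ref{layer}) give
\be \int_{-x_E}^{x_E}\big(\hbar^2|\phi'|^2+|Q||\phi|^2\big)dx
=\hbar^2\big[{\rm Re}\,\bar\phi\phi'\big]_{-x_E}^{x_E}\le K\hbar. \label{agmon} \ee
We use the pointwise bound within distance $d$ of the turning points. If any points with
$|x|\le x_E-d$ remain, then at those points
\[ |Q|\ge\tfrac12dW'(x_E/2)\ge c\,dW'(x_*)\ge c\,Q(x_*)=c\hbar^2/d^2, \]
and we use (\ref{agmon}). Altogether, the region $|x|\le x_*$ contributes at most
$Kd^2/\hbar\le K\xi^2/\hbar\asymp(\ell+\xi)^\gamma$.

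It remains to bound $\int_{x_*}^\delta Q^{-1/2}$. If $\Lambda=\xi$ or $E>0$, then $Q\ge W(\Lambda)$
for $x\ge x_*$. Otherwise $\Lambda=x_E$ and $Q\ge(x-\Lambda)W(\Lambda)/\Lambda$. In either case the
interval $[x_*,2\Lambda]$ contributes at most $K\Lambda/\sqrt{W(\Lambda)}\asymp(\ell+\Lambda)^\gamma$.
For $x\ge2\Lambda$ we have $Q\ge W/2$, so $Q^{-1/2}\le K(\ell^\gamma+x^\gamma)/x$. Integrating
completes the proof of (\ref{dwell}).

\subsection{Classical Limit}

A {\it path} is a sequence of flights $(b_0,\dots,b_n)$, with $b_0=(0,\pm)$, in which each flight
starts where the previous one ends. Its last flight departs at time
$\tau=T_{b_0}+\dots+T_{b_{n-1}}$. Its amplitude at energy $E$ is $g_\pm(E)$ times the following
factors. Each completed crossing of well $j$ contributes $e^{i\Theta_j}$, where
\[ \Theta_j(E)=\hbar^{-1}\int_{x_j}^{x_{j+1}}\sqrt{2\max(E-V,0)}\;dx . \]
Each arrival at a top $x_j$ contributes $\tr(E-h_j)$ if the direction is kept, and $\rf(E-h_j)$ if
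it is reversed. Let $A_b(\tau,E)$ be the {\it sum of the amplitudes} of all paths whose last flight
is $b$ and departs at time $\tau$. Define
\be \qw_t=\sum_b\ \sum_{\tau\le t<\tau+T_b}\Big(\int|A_b(\tau,E)|^2dE\Big)\,\delta_{X_b(t-\tau)}.
\label{qw} \ee
Only finitely many departure times lie in any bounded interval. Because $S$ is unitary, the mass
leaving a top at each such time equals the mass arriving. Thus $\qw_t$ is a probability measure,
carried by finitely many points whose positions do not depend on $\hbar$.

Our main result is that {\it in every classical limit, for every $t\ge0$ and every bounded
continuous $\chi$,}
\be \boxed{\ \int\chi(x)\,|\psi_t(x)|^2dx-\int\chi\,d\qw_t\longrightarrow0 .\ } \label{main} \ee
We prove this by comparing the Laplace transforms in time of the two terms.

{\it Preparation.} A change of $\psi_0$ which vanishes in $L^2$ affects neither term in the limit,
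nor condition (ii). Cut $\psi_0$ off smoothly, first in momentum and then in position, on a
scale which tends to zero slowly enough. We may then assume that its support shrinks to the
origin and that $\|H\psi_0\|=\|H_{\rm b}\psi_0\|\to0$.

Fix $\zeta=\eta+is$ with $\eta>0$, and set
\[ u(E,x)=(2\pi\hbar)^{-1/2}\int_0^\infty e^{iEt/\hbar-\zeta t}\psi_t(x)\,dt . \]
This function lies in the domain of $H$ and satisfies
\be (H-E)u=i\hbar\zeta u-i\hbar(2\pi\hbar)^{-1/2}\psi_0. \label{res} \ee
Plancherel's theorem gives $\int\|u\|^2dE=1/2\eta$ and
\be \mathcal L\equiv\int_0^\infty dt\,e^{-2\eta t}\int\chi|\psi_t|^2dx=\int dE\int\chi|u|^2dx.
\label{planch} \ee
Note that $\mathcal L$ does not depend on $s$.

Choose $E_0\to0$ with $\hbar+\|H\psi_0\|\ll E_0$. Let $I=\{|E|\le E_0\}$ in case (i), and
$I=\{\ell^2\le|E|\le E_0\}$ in case (ii). By the spectral theorem, $2\eta\|u\|^2dE$ is the energy
distribution of $\psi_0$ convolved with a Lorentzian of width $\hbar\eta$ centered at $\hbar s$.
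Therefore
\be \int_{E\notin I}\big(\|u\|^2+|g|^2\big)dE\to0. \label{window} \ee

Now fix a small $\delta>0$. In the next two steps, $o(1)$ denotes a quantity which vanishes when
$\hbar\to0$ and then $\delta\to0$, uniformly in $j$ and in $E\in I$. By (\ref{W}) and (\ref{xi}),
for small energies we have $\Lambda\ge c(\hbar+|E|)$, and $\Lambda\to0$ when $\hbar,\ell,E\to0$.
Under either (i) or (ii), the right side of (\ref{dwell}) at energy $E-h_j$ is therefore $o(1)$.

{\it Tops.} Let $a_\pm$ be the amplitudes of $u$ for $p=\sqrt{2(E-V)}$, and put
\[ \aout_{j,\pm}=e^{-i\Phi_{E-h_j}(\delta)}a_\pm(x_j\pm\delta),\qquad
\ain_{j,\pm}=e^{i\Phi_{E-h_j}(\delta)}a_\pm(x_j\mp\delta). \]
These sequences are square-summable in $j$, since $u\in H^2(\mathbb R)$. Apply (\ref{green}) around
$x_j$, with $\phi=\phi_\pm(E-h_j,x-x_j)$ and with $f$ the right side of (\ref{res}). By (\ref{tail}),
the amplitudes of $\phi$ at $x_j\pm\delta$ have their asymptotic values up to $O_\delta(\hbar)$.
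The source term in (\ref{res}) produces exactly $g$. The other term produces
$-\zeta\int\bar\phi u$, which is small by (\ref{dwell}) and the Schwarz inequality. We obtain
\be \aout_j=S(E-h_j)\,\ain_j+\delta_{j0}\,g
+o(1)\big(|\aout_j|+|\ain_j|+\|u\|_{L^2(x_j-\delta,x_j+\delta)}\big). \label{top} \ee

{\it Wells.} On $[x_j+\delta,x_{j+1}-\delta]$, for small $\hbar$, the function $p$ is bounded
below and has two bounded derivatives, with bounds depending on $\delta$. There $u$ solves
$\hbar^2u''+\tilde p^2u=0$ with
\[ \tilde p=(p^2+2i\hbar\zeta)^{1/2}=p+i\hbar\zeta/p+O_\delta(\hbar^2). \]
Replacing $p$ by $\tilde p$ changes the amplitudes by a relative error $O_\delta(\hbar)$. By
(\ref{amp}), they propagate with the factors $\exp(\pm\frac i\hbar\int p\mp\zeta\int dx/p)$, with an
error of the same order. Over the whole interval, $\int dx/p=T_j+o(1)$. Hence
\be \ain_{j+1,+}=e^{i\Theta_j-\zeta T_j}\aout_{j,+}+\dots,\qquad
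\ain_{j,-}=e^{i\Theta_j-\zeta T_j}\aout_{j+1,-}+\dots, \label{well} \ee
where the dots stand for $o(1)(|\aout_{j,+}|+|\aout_{j+1,-}|)$.

Write ${\bf a}=(\aout_b)$ for the vector indexed by flights. Take first $\chi\in C_c^1$ vanishing
near the tops. In $|u|^2=|a_++a_-|^2/p$ the cross term oscillates, and an integration by parts
shows that it contributes $O_\delta(\hbar)\|{\bf a}\|^2$. Thus
\be \int\chi|u|^2dx=\sum_bk_b|\aout_b|^2+o(1)\|{\bf a}\|^2,\qquad
k_b=\int_0^{T_b}e^{-2\eta t}\chi(X_b(t))\,dt . \label{dens} \ee
Only finitely many $k_b$ are non-zero.

{\it Multiple scattering.} Equations (\ref{top}) and (\ref{well}) combine to give
\[ {\bf a}={\bf g}+UD\,{\bf a}+\mathcal E,\qquad\|\mathcal E\|\le o(1)(\|{\bf a}\|+\|u\|). \]
Here ${\bf g}$ equals $g_\pm$ on the flights $(0,\pm)$ and is zero on the others. The operator $U$
is the unitary built from the phases $e^{i\Theta_j}$ and the matrices $S(E-h_j)$, and
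$D={\rm diag}(e^{-\zeta T_b})$. Since $\|UD\|\le e^{-\eta T_{\min}}<1$, we conclude that
\[ \|{\bf a}-(1-UD)^{-1}{\bf g}\|\le o(1)(|g|+\|u\|). \]
The Neumann series for $(1-UD)^{-1}{\bf g}$ is the sum over paths. Combining this with
(\ref{planch}), (\ref{window}) and (\ref{dens}), we find that for each fixed $s$
\be \mathcal L-\sum_bk_b\int\Big|\sum_\tau e^{-(\eta+is)\tau}A_b(\tau,E)\Big|^2dE\longrightarrow0
\label{laplace} \ee
as $\hbar\to0$. The parameter $\delta$ no longer appears.

{\it Paths of unequal duration.} The left side of (\ref{laplace}) is bounded uniformly in $s$ and
$\hbar$. Its average over $|s|\le M$ therefore also tends to zero. The Neumann series converges
geometrically, uniformly in $s$ and $\hbar$, and each partial sum involves a finite set of times
$\tau$ which is independent of $\hbar$. Letting $M\to\infty$ thus removes all cross terms with
$\tau\neq\tau'$, uniformly in $\hbar$. Since $\mathcal L$ is independent of $s$, we get
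\[ \mathcal L-\sum_bk_b\sum_\tau e^{-2\eta\tau}\int|A_b(\tau,E)|^2dE\longrightarrow0 . \]
The second term is exactly $\int_0^\infty dt\,e^{-2\eta t}\int\chi\,d\qw_t$.

{\it Fixed times.} For any $\chi\in C_c^1$, both terms of (\ref{main}) are bounded and Lipschitz in
$t$, uniformly in $\hbar$. For the first term this follows from the continuity equation, because
energy conservation bounds $\|\hbar\psi_t'\|$. When $\chi$ vanishes near the tops, we have shown
that every locally uniform limit of their difference has zero Laplace transform. This proves
(\ref{main}) for such $\chi$.

If $t$ is not a departure time, all the mass of $\qw_t$ lies at a fixed finite set of points
inside the wells. The same is then asymptotically true of $|\psi_t|^2$, so that (\ref{main}) holds
for all bounded continuous $\chi$. The Lipschitz bound extends it to the remaining times for
$\chi\in C_c^1$. It then holds for all bounded continuous $\chi$, because $\qw_t$ has unit mass in
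a fixed compact set. This completes the proof.

\subsection{Scaling Regimes}

To apply (\ref{main}) we need the distribution $\nu_\hbar$ of the mixing angle $\vartheta(E)$ under
$|g(E)|^2dE$. We regard it as a measure on the circle $\mathbb R/\pi\mathbb Z$, and write $\nu$ for
its weak limit when this exists.

Splitting occurs only for $|E|\lesssim E_q$. More precisely, if $\Lambda_E\ge\xi$, then
\be |\tr|^2\le K\xi/\Lambda_E\quad(E<0),\qquad|\rf|\le K\xi/\Lambda_E\quad(E>0). \label{extremes} \ee
For $E<0$, take the solution with $\ain=(1,0)$. Its flux is $|\tr|^2$, so that
$2|\tr|^2|Q|^{1/2}\le\hbar^2|\phi'|^2+|Q||\phi|^2$. We integrate, and use (\ref{agmon}) together with
$\int_{-x_E}^{x_E}|Q|^{1/2}\ge c\Lambda_E\sqrt{W(\Lambda_E)}\ge c\hbar\Lambda_E/\xi$. For $E>0$,
Eq.~(\ref{amp}) holds on the whole line. We use (\ref{tail}) for $|x|\ge\Lambda_E$, and
$Q\ge W(\Lambda_E)$ for $|x|\le\Lambda_E$. This gives $\hbar\int_{\mathbb R}|q|\le K\xi/\Lambda_E$,
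and the second bound follows.

Next let $x=\xi y$ and $E=\epsilon E_q$, and suppose that $\ell/\xi\to m\in[0,\infty]$. The rescaled
profile $W(\xi y)/W(\xi)$ converges in $C^1_{\rm loc}$, by convexity, to
\[ w_0=|y|^{1+\alpha},\qquad w_m=w(y/m)/w(1/m),\qquad\text{or}\qquad w_\infty=y^2 . \]
Solutions then converge on bounded intervals, while (\ref{tail}) controls the effect of $|y|>Y$ by
$K/Y$. The ratio $\rf/\tr=-i\tan\vartheta$ is unaffected by the phases $\Phi_E$. Consequently
$\vartheta(\epsilon E_q)$ converges, locally uniformly in $\epsilon$, to the mixing angle
$\vartheta_m(\epsilon)$ of $-\frac12(\partial_y^2+w_m)$.

Two cases are explicit. For $m=0$ and $\epsilon=0$, the even and odd solutions are
$\sqrt y\,J_{\mp\lambda}(2\lambda y^{1/2\lambda})$ with $\lambda=1/(3+\alpha)$. The asymptotics of
Bessel functions give $\rf\pm\tr=-ie^{\pm i\pi\lambda}$. The same calculation with $\alpha=1$ fixes
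the sign in Kemble's formula $|\tr|^2=(1+e^{-2\pi\epsilon})^{-1}$ for the parabolic barrier
\cite{Kemble}. Thus
\be \vartheta_0(0)=\frac\pi2-\frac{\pi}{3+\alpha},\qquad\tan\vartheta_\infty(\epsilon)=e^{-\pi\epsilon}.
\label{angles} \ee

Consider now the centered minimum-uncertainty Gaussian of width $\sigma$, with $\sigma\to0$ and
$\hbar/\sigma\to0$. Since it is even, $g_+=g_-$. There are three regimes:
\be \begin{array}{ll}
\sigma/\xi\to\infty:&\nu=\delta_{\pi/2}\quad\text{(total reflection)},\\[2pt]
\sigma/\xi\to0:&\nu=\delta_0\quad\text{(total transmission)},\\[2pt]
\sigma/\xi\to\sigma_*\in(0,\infty),\ \ \ell/\xi\to m:\quad&\nu=\text{law of }\vartheta_m(\epsilon).
\end{array} \label{regimes} \ee
In the last line, $\epsilon$ has the energy distribution of the Gaussian of width $\sigma_*$ for
$-\frac12(\partial_y^2+w_m)$.

To verify (\ref{regimes}), recall that convergence of self-adjoint operators on a common core
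implies strong resolvent convergence, and hence weak convergence of spectral measures
(\cite{RS}, Sec.~VIII.7). The space $C_c^\infty$ is a core for all the operators here, since their
potentials are bounded by $K(1+y^2)$ (\cite{RS}, Theorem X.38 and its corollary). The third case
is then immediate. In the other two cases put $x=\sigma y$. If $\sigma\ll\xi$, then
$\sigma^2H_{\rm b}/\hbar^2\to-\frac12\partial_y^2$, so $E/E_q\to+\infty$ in probability. If
$\sigma\gg\xi$, then along subsequences $H_{\rm b}/W(\sigma)$ tends to multiplication by a function
which is negative for $y\ne0$. In this case $E$ is negative and of order $W(\sigma)\gg E_q$ in
probability. Equation (\ref{extremes}) gives the stated limits.

The last argument applies equally to $H$. Suppose that $\sigma\propto\ell$ and all $h_j=0$.
If (i) fails along a subsequence, then $\hbar$ is there smaller than any power of $\ell$. Hence
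$\sigma\gg\xi$, the energies are of order $\ell^{1+\alpha}\gg\ell^2$, and (ii) holds. Equation
(\ref{main}) thus proves (\ref{ED}) for the exact Schr\"odinger evolution, for {\it every} relative
rate of $\hbar\to0$ and $\ell\to0$ with $\hbar/\sigma\to0$, up to the time when $x_+(t)=L$.

It also tells us what happens afterwards. In the family $\sigma\propto\ell=\hbar^\beta$ of
\cite{ED}, the dividing exponent is $\beta=2/(3+\alpha)$. For smaller $\beta$, which includes the
simulated value $1/2$, the two point masses shuttle forever in wells $0$ and $-1$. For larger
$\beta$ they pass over every barrier. Neither case shows interference. For Gaussian data,
repeated splitting requires $\sigma\asymp\xi$.

We can also prepare states with a single mixing angle. Take $\ell+\xi\ll\sigma\ll1$ and a
normalized $F\in C_c^\infty(1,2)$, and set
\be \psi^+(x)=\sigma^{-1/2}F(x/\sigma)\,e^{i\Phi_0(x)},\qquad\psi^-(x)=\psi^+(-x). \label{narrow} \ee
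These states are orthonormal, and they concentrate at zero position and momentum. Put
$\varepsilon=\hbar/(\sigma\sqrt{W(\sigma)})\to0$ and $\Delta=\varepsilon W(\sigma)$. Differentiation
gives $\|H_{\rm b}\psi^\pm\|\le K\Delta$, and (\ref{W}) gives
$\Delta/E_q\asymp[(\ell+\xi)/\sigma]^\gamma\to0$. Every normalized combination of $\psi^\pm$
therefore has
\be \nu=\delta_{\vartheta_*},\qquad\vartheta_*=\vartheta_m(0). \ee
For $\ell\gg\xi$ this is the balanced, Hadamard-type coin $\vartheta_*=\pi/4$.

Moreover, in the norm of $L^2(dE)$,
\be g[\psi^+]-(f,0)\to0,\qquad g[\psi^-]-(0,f)\to0, \label{qubit} \ee
with the same function $f=g_+[\psi^+]$. Indeed, fix $M$ and let $|E|\le M\Delta$. By (\ref{tail}),
$\phi_-=p^{-1/2}(c_Ee^{-i\Phi_E}+O(\varepsilon))$ on $[\sigma,2\sigma]$, with $|c_E|\le1$. One
integration by parts gives $|g_-[\psi^+]|^2\le K\varepsilon^2/\Delta$. The remaining energies have
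weight at most $K/M^2$ by Chebyshev's inequality. Hence $g_-[\psi^+]\to0$, and parity gives the
statement for $\psi^-$.

\section{Interference Effects}

Throughout this section we assume condition (i), and that $\ell/\xi\to m\in[0,\infty]$ when we
use the states (\ref{narrow}).

\subsection{Fringes and Entanglement}

Three barriers suffice to make a Michelson interferometer. Start from an even potential with
$h_{\pm1}=h$, where $E_q\ll h\ll1$, and write $T=T_0=T_{-1}$. Add a perturbation $\hbar V_1(x)$,
with $V_1$ smooth and supported in $(L,x_1-L)$. This does not change $V_0$, but it gives
\[ 2(\Theta_0-\Theta_{-1})\longrightarrow\varphi\equiv-2\int\frac{V_1\,dx}{\sqrt{-2V_0}}, \]
uniformly as $E\to0$. Take initial data whose energy is of order at most $E_q$ in probability.
This includes the Gaussians with $\sigma\asymp\xi$ and the states (\ref{narrow}).

By (\ref{extremes}), the barriers at $x_{\pm1}$ become perfect mirrors. At time $2T$ the two
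branches return to the origin with right- and left-moving amplitudes $(g_-,e^{i\varphi}g_+)$, up to a
common phase. We apply the coin (\ref{coin}) and use (\ref{main}). For $2T<t<3T$ the limit has no
mass at the origin, and we find
\be \langle{\rm sign}\,x\rangle_t-\int g^*({\bf n}\cdot\boldsymbol\sigma)\,g\,dE\to0,\qquad
{\bf n}=(\sin2\vartheta\sin\varphi,\,-\sin2\vartheta\cos\varphi,\,-\cos2\vartheta), \label{pauli} \ee
where $\boldsymbol\sigma$ denotes the Pauli matrices. For even data this becomes
\be {\rm Prob}(x>0)\longrightarrow\tfrac12(1+\mathcal V\sin\varphi),\qquad
\mathcal V=\int\sin2\vartheta\;\nu(d\vartheta). \label{fringe} \ee
An incoherent mixture of the two branches would give $1/2$ for every $\varphi$.

For the Gaussian with $\sigma\asymp\xi\ll\ell$, the visibility $\mathcal V$ is the mean of
${\rm sech}\,\pi\epsilon$, which is strictly positive. For $(\psi^++\psi^-)/\sqrt2$ it equals
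$\sin(2\pi/(3+\alpha))$ when $\ell\ll\xi$, and it equals {\it one} when $\ell\gg\xi$. In the last
case, with $\varphi=\pi/2$, a particle which has been split between two macroscopic wells leaves to
the right with certainty. The rapid oscillations observed in \cite{ED} are no obstacle, because
the two branches oscillate in the same way and only their relative phase matters.

To test for entanglement, take two non-interacting particles, each in its own copy of the
interferometer, with phases $\varphi_A$ and $\varphi_B$. Prepare them in the state
\[ \Psi=(\psi^+\otimes\psi^--\psi^-\otimes\psi^+)/\sqrt2 . \]
This state concentrates at a single point of the two-particle phase space. Equation (\ref{pauli})
holds for all normalized combinations of $\psi^\pm$. By (\ref{qubit}) and polarization, the matrix
of ${\rm sign}\,x$ between the evolved states $\psi^\pm_t$ converges to
${\bf n}\cdot\boldsymbol\sigma$ at $\vartheta=\vartheta_*$. Since $\Psi$ is a singlet,
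\[ \langle{\rm sign}\,x_A\ {\rm sign}\,x_B\rangle_t\longrightarrow-{\bf n}_A\cdot{\bf n}_B
=-\cos^22\vartheta_*-\sin^22\vartheta_*\cos(\varphi_A-\varphi_B). \]
With the settings $\varphi_A=0,\pi/2$ and $\varphi_B=\pm\pi/4$, the CHSH combination \cite{CHSH} has
the limiting magnitude
\be 2+2(\sqrt2-1)\sin^22\vartheta_*. \label{chsh} \ee
By (\ref{angles}), this exceeds the local bound $2$ for the exact cusp with any $0<\alpha<1$, and it
equals $2\sqrt2$ for $\ell\gg\xi$. No outcomes are discarded. Hence {\it no model in which the two
particles respond locally to classical noise, however correlated, reproduces the classical limit.}

\subsection{Ballistic Spreading}

From now on let all $h_j=0$, let $\psi_0$ be even, and let $\nu_\hbar\to\nu$. Suppose first that
$V$ is periodic, with period $x_1$ and transit time $T$. Paths of equal duration have the same
number of flights, so the phases $\Theta_j$ and $\varsigma$ cancel from (\ref{qw}). The limit
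$\rho_t=\lim|\psi_t|^2$ therefore exists at every time, and
\be \rho_{nT}=\sum_j\Big(\int P_n^\vartheta(j)\,\nu(d\vartheta)\Big)\delta_{x_j}. \ee
Here $P_n^\vartheta$ is the distribution of the discrete-time quantum walk with coin (\ref{coin}),
started at $j=0$ in the internal state $(1,1)/\sqrt2$.

For this walk and $\sin2\vartheta\ne0$, Konno's theorem \cite{Konno} states that $j/n$ converges in
law to the density
\[ \frac{|\sin\vartheta|}{\pi(1-v^2)\sqrt{\cos^2\vartheta-v^2}},\qquad|v|<|\cos\vartheta| , \]
whose second moment is $1-|\sin\vartheta|$. That value is also correct in the two trivial cases.
Since $|j|\le n$, it follows that
\be \lim_{t\to\infty}\frac1{t^2}\int x^2\,d\rho_t=\frac{x_1^2}{T^2}\int(1-|\sin\vartheta|)\,\nu(d\vartheta).
\label{ballistic} \ee
Independent choices with the same probabilities $|\tr|^2$ and $|\rf|^2$ would instead give diffusion,
with $\langle j^2\rangle\sim n\cot^2\vartheta$.

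\subsection{Localization}

Suppose next that the transit times are {\it rationally independent}: no non-trivial finite integer
combination of the $T_j$ vanishes. This can be arranged by an arbitrarily small smooth change of a
periodic potential inside the wells. As observed in \cite{SS}, two paths then have equal duration
only if they have the same vector $n=(n_i)$ of completed crossings of each well. Their phases
agree, and the limit $\rho_t$ again exists at every time. Define
\be \kappa(\vartheta)=\int_0^{2\pi}\frac{|\cos\vartheta|}{|1-e^{i\omega}\sin\vartheta|}\,\frac{d\omega}{2\pi},
\qquad\kappa(\pi/2)=0 . \ee
The square of the integrand is a Poisson kernel. The Schwarz inequality therefore gives $\kappa<1$
unless $\vartheta=0$. We shall prove that, {\it for every such chain and every $J\ge1$,}
\be \sup_{t\ge0}\ \rho_t\big(\mathbb R\setminus[x_{-J},x_J]\big)\le
\int\min\Big\{1,\frac{K\kappa(\vartheta)^J}{1-\kappa(\vartheta)}\Big\}\,\nu(d\vartheta), \label{loc} \ee
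where $K$ depends only on $T_{\min}$ and $T_{\max}$.

The right side vanishes as $J\to\infty$ whenever $\nu$ has no atom at $0$. By (\ref{angles}), this
holds for the Gaussian with $\sigma\asymp\xi\ll\ell$. For the state $(\psi^++\psi^-)/\sqrt2$ with
$m=0$ or $m=\infty$, the decay is exponential. No average over potentials is taken, and the bound
does not deteriorate when the chain is close to periodic.

Our proof adapts the phase-averaging method used for discrete-time walks with random phases
\cite{JM}, and the use of Kolmogorov's inequality in \cite{Simon}, to unequal flight times.
The cases $\sin2\vartheta=0$ are trivial. Fix any other angle, put $\tr=\cos\vartheta$ and
$\rf=-i\sin\vartheta$, and let $g$ be a unit vector. Write $A_b(n)$ for the sum of the path
amplitudes with crossing numbers $n$, with the phases omitted. By reflection, it suffices to show
for both flights $b$ in a well $j\ge0$ that
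\be \sum_{n:\ t-T_j<n\cdot T\le t}|A_b(n)|^2\le K\kappa^j . \label{goal} \ee
We may put perfect mirrors at $x_{\pm N}$, with $N>j+1$ so large that they are not reached by time $t$.

Introduce one complex variable $z_i$ for each well. Let $G_i^\pm=\sum_nA_b(n)z^n$ be the generating
functions of the right- and left-moving flights in well $i$. For $1\le i<N$ they satisfy
\[ G_i^+=\tr z_{i-1}G_{i-1}^++\rf z_iG_i^-,\qquad G_{i-1}^-=\rf z_{i-1}G_{i-1}^++\tr z_iG_i^- . \]
Solving inward from the mirror, where $R_N=-i$, we obtain
\[ G_i^-=z_iR_{i+1}G_i^+,\qquad G_i^+=\frac{\tr z_{i-1}}{1-\rf\omega_i}\,G_{i-1}^+,\qquad
\omega_i=z_i^2R_{i+1},\qquad R_i=\frac{\rf+\omega_i}{1-\rf\omega_i}. \]
Because $\bar\rf=-\rf$, the map $\omega_i\mapsto R_i$ is an automorphism of the unit disc. Let
$\omega_-$ be the analogue of $\omega_0$ for the left half of the chain. The two equations at the
origin, which contain the source $g$, give
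\[ G_0^+=\frac{g_++g_-\tr\,\omega_-/(1-\rf\omega_-)}{1-z_0^2\,\Omega},\qquad
\Omega=R_1\,\frac{\rf+\omega_-}{1-\rf\omega_-}. \]
Each of $G_j^\pm$ therefore has the form
\be G=z_0^\iota\,B/(1-z_0^2\Omega),\qquad\iota\in\{0,1\}. \label{G} \ee
The functions $B$ and $\Omega$ do not depend on $z_0$. They are analytic near the closed unit
polydisc, and $|\Omega|=1$ on the torus $|z_i|=1$.

Let $\mathbb E$ denote the uniform average over this torus. Each $\omega_i$ is $z_i^2$ times a
unimodular function of the variables farther out. Thus $\omega_-,\omega_1,\dots,\omega_j$ are
independent and uniformly distributed, and
\be \mathbb E|B|\le(|g_+|+|g_-|)\,\kappa^j\le\sqrt2\,\kappa^j . \label{B} \ee

To resolve individual times, fix a real pulse $f\in C_c^\infty(0,T_{\min})$ with $\int f^2=1$. For
$z$ on the torus set
\[ Y_b(s)=\sum_nA_b(n)\,z^n f(s-n\cdot T). \]
This is the signal entering flight $b$ when the origin emits $gf(s)$. The emission ends before any
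signal returns, and all the scatterings are unitary. Hence
$\sum_b\int_{s-T_b}^s|Y_b|^2\le1$, and the same bound with $\int f'^2$ on the right holds for
$Y_b'$. It follows that $|Y_b|\le K$ everywhere.

Now write $f(s)=\int\hat f(k)e^{-iks}dk$. Let $B_k$ and $\Omega_k$ be the values of $B$ and $\Omega$
at $(z_ie^{ikT_i})$. By (\ref{G}),
\[ Y_b(s)=z_0^\iota\sum_{l\ge0}z_0^{2l}\int\hat f(k)\,e^{-ik(s-\iota T_0)}B_k\,
\big(\Omega_ke^{2ikT_0}\big)^l\,dk . \]
Apart from the prefactor, this is the Cauchy integral, evaluated at $z_0^2$, of a measure on the
unit circle with total variation at most $\mathcal M=\int|\hat f||B_k|\,dk$. Kolmogorov's weak-type
inequality \cite{CMR} states that such an integral exceeds $y$ in modulus on a set of measure at
most $K\mathcal M/y$. Since $|Y_b|\le K$, the average of $|Y_b(s)|^2$ over $z_0$ is at most
$K\mathcal M$. We average over the other variables and use (\ref{B}) to get
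\[ \sum_n|A_b(n)|^2f(s-n\cdot T)^2=\mathbb E|Y_b(s)|^2\le K\kappa^j . \]
Integration over $t-T_{\max}<s<t+T_{\min}$ gives (\ref{goal}). Summing over the wells outside
$[x_{-J},x_J]$ and integrating over $\nu$ gives (\ref{loc}).

\section{Possible Experiments}

The optical dipole potentials for cold atoms proposed in \cite{ED} are natural candidates for
these effects. Our analysis identifies two further requirements. The barriers which act as beam
splitters must have equal heights to within order $E_q$, and the energy spread of the packet must
also be at most of order $E_q$. These conditions are much weaker than resolving the levels of a
well, since $E_qT/\hbar\asymp T(\ell+\xi)^{-\gamma}\to\infty$. An exact cusp is not needed. The
balanced coin occurs for $\ell\gg\xi$, where the barrier is parabolic on the quantum scale, provided
that the time $\ell^\gamma\ln(1/\hbar)$ in condition (i) is short compared with $T$.

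The simplest test is (\ref{fringe}). It uses three barriers, a weak adjustable potential in one
well, and a count of the particles on each side. A second test is to make the transit times of a
periodic chain unequal, and to look for the change from (\ref{ballistic}) to (\ref{loc}). Our
results concern an isolated particle, and we have not estimated the effect of external noise.

\section{Conclusions}

We have determined the classical limit of a quantum particle in a chain of nearly rough barriers
for all times. The particle is confined to Newtonian trajectories, but the weights of those
trajectories are computed with amplitudes. The incoherent picture of \cite{ED} is correct in our
chain for the wide Gaussian packets which they simulated. It fails for packets matched to the
quantum scale of the barrier. For these, QSS coexists with interference, with entanglement and with
Anderson localization.

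Several problems remain. We have obtained no rate of convergence in (\ref{main}), and in
(\ref{ballistic}) and (\ref{loc}) the limit $\hbar\to0$ is taken before the limit of long times.
Like \cite{ED}, we work in one dimension and tune the energy to the barrier top. It would be
interesting to know whether coherence can also survive in potentials which are rough everywhere,
the closer analogue of a turbulent flow.

\begin{thebibliography}{99}
\bibitem{BGK} D. Bernard, K. Gaw\c{e}dzki and A. Kupiainen, J. Stat. Phys. {\bf 90}, 519 (1998).
\bibitem{MM} A. A. Mailybaev and L. Moriconi, {\it Renormalization-group perspective on spontaneous
stochasticity}, arXiv:2602.24221.
\bibitem{ED} G. L. Eyink and T. D. Drivas, {\it Quantum spontaneous stochasticity}, arXiv:1509.04941.
\bibitem{LP} P.-L. Lions and T. Paul, Rev. Mat. Iberoamericana {\bf 9}, 553 (1993).
\bibitem{AP} A. Athanassoulis and T. Paul, {\it Strong and weak semiclassical limits for some rough
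Hamiltonians}, arXiv:1011.1651.
\bibitem{AFFGP} L. Ambrosio, A. Figalli, G. Friesecke, J. Giannoulis and T. Paul, Comm. Pure Appl.
Math. {\bf 64}, 1199 (2011).
\bibitem{Blumel} R. Bl\"umel, T. M. Antonsen, B. Georgeot, E. Ott and R. E. Prange, Phys. Rev. Lett.
{\bf 76}, 2476 (1996).
\bibitem{Miller} L. Miller, J. Math. Pures Appl. {\bf 79}, 227 (2000).
\bibitem{JSS} D. Jakobson, Y. Safarov and A. Strohmaier, with an appendix by Y. Colin de Verdi\`ere,
{\it The semiclassical theory of discontinuous systems and ray-splitting billiards}, arXiv:1301.6783.
\bibitem{Fujiie} S. Fujii\'e, Commun. Math. Phys. {\bf 198}, 407 (1998).
\bibitem{Higuchi} K. Higuchi, {\it Feynman integral in quantum walk, barrier-top scattering and
Hadamard walk}, arXiv:2101.07617.
\bibitem{Paul} T. Paul, {\it \'Echelles de temps pour l'\'evolution quantique \`a petite constante de
Planck}, arXiv:0901.3200.
\bibitem{SS} H. Schanz and U. Smilansky, Phys. Rev. Lett. {\bf 84}, 1427 (2000).
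\bibitem{Olver} F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974), Ch.~6.
\bibitem{Titchmarsh} E. C. Titchmarsh, {\it Eigenfunction Expansions Associated with Second-Order
Differential Equations}, Part I, 2nd ed. (Oxford, 1962), Chs.~III and V.
\bibitem{Kemble} E. C. Kemble, Phys. Rev. {\bf 48}, 549 (1935).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vols.~I and II
(Academic Press, 1972 and 1975).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. {\bf 23}, 880 (1969).
\bibitem{Konno} N. Konno, J. Math. Soc. Japan {\bf 57}, 1179 (2005).
\bibitem{JM} A. Joye and M. Merkli, J. Stat. Phys. {\bf 140}, 1025 (2010).
\bibitem{Simon} B. Simon, Constr. Approx. {\bf 23}, 229 (2006).
\bibitem{CMR} J. A. Cima, A. L. Matheson and W. T. Ross, {\it The Cauchy Transform}
(American Mathematical Society, 2006), Ch.~3.
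\end{thebibliography}

\end{document}
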